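\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Bidder}{\textnormal{\textsc{Bidder}}}
\newcommand{\Adversary}{\textnormal{\textsc{Adversary}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lowC}{\underline C}
\newcommand{\upC}{\overline C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Fair-Floor Guarantee for the Repeated Virtual First-Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One good is sold in each of $T$ rounds by a first-price auction in virtual money.
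\citet{CsokaAuction} proved that every player can secure her fair-floor utility, up to a loss of $o(T)$, whatever the others do.

We give a short proof of this theorem.
A single bidding rule and a single one-round inequality cover all integrable distributions, and the matching upper bound follows by handing the same rule to the opponent.
The loss also improves: it is at most $2M(1+\log T)$ for values bounded by $M$, and $O(T^{1/p})$ under a finite $p$-th moment.
\end{abstract}

\section{Introduction}

\subsection{The auction and the headline result}

A group that shares a machine must decide each day who uses it, and only the members know how much they need it that day. One solution is to hand out credits at the start and auction each day's use. The highest bid wins and is deducted from the winner's credits.

\citet[Theorem~1]{CsokaAuction} determined what a player can secure in this auction. If she holds a share $\alpha$ of the credits and has independent values with law $D$, then over $T$ rounds she can obtain expected utility
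\[
T\phi(\alpha,D)-o(T)
\]
even against a coalition of all the others. Here $\phi$ is the fair floor, recalled below. A single opponent holding all the other credits can keep her to $T\phi(\alpha,D)+o(T)$. Together with a static estimate from \citet{CsokaPriorFree}, the guarantee bounds the asymptotic Pareto price of anarchy by $1.283$.

This paper gives a short, self-contained proof of the whole theorem, including its explicit error terms and its upper bounds.

\subsection{The fair floor}

Let $Q$ be the quantile function of $D$, and let $a=(1-\alpha)/\alpha$ be the ratio of the opponents' credits to the player's own. The fair floor is
\begin{equation}\label{eq:floor}
\phi(\alpha,D)=\psi(a),
\qquad\text{where}\qquad
\psi(a)=\int_0^1Q(u)u^a\,du .
\end{equation}
It is what the player earns if she gets the good whenever the rank of her value exceeds an independent rival rank with distribution function $u^a$. For $\alpha=1/n$ it equals $1/n$ times the expected maximum of $n$ independent draws from $D$.

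\subsection{The budget ratio: why the proof can be short}

With $m$ rounds left, the natural potential is $m$ times the current fair floor, and a guarantee requires a lower bound on its next value. As a function of the share $\alpha$, the floor is concave, so its tangent line lies on the wrong side. The original proof therefore controls a second-order remainder. This leads to a smoothness assumption for the logarithmic rate, a separate argument for other bounded laws, special treatment of extreme shares, and truncated policies for unbounded laws.

As a function of the ratio $a$, the floor is a mixture of exponentials and hence \emph{convex}. Its tangent line is a global lower bound, so there is no remainder to control. We also normalize the bid so that it is affordable in every state. Only one error term is left, and for values in $[0,M]$ it is at most $2M/m$.

This error does not depend on the shape of the distribution. The opponent can therefore use the same rule with fictitious values, chosen so that the two fair floors add up to the total available welfare. His guarantee is then an upper bound for the player, and no second dynamic analysis is needed.

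\subsection{What the shorter proof gains}

The losses compare as follows. All are uniform in the share, and $H_T=\sum_{m=1}^T1/m$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Values & \citet{CsokaAuction} & This paper\\
\hline
in $[0,M]$, with $\phi(\cdot,D)\in C^2[0,1]$ & $O_D(\log T)$ & $2MH_T$\\
in $[0,M]$ & $O_D(\sqrt T)$ & $2MH_T$\\
finite $p$-th moment, $p>1$ & $O_D(T^{(p+3)/(2p+2)})$ & $3p\|V\|_pT^{1/p}$\\
integrable & $o_D(T)$ & $o_D(T)$\\
\hline
\end{tabular}
\end{center}
The second row answers Question Q2 of that paper. The third gives a sharper rate of the kind sought in its Question Q3, with the best possible exponent (Remark~\ref{rem:sharp}). The argument also works for every tie-breaking rule.

\subsection{Relation to prior work}

The closest work is \citet{CsokaAuction}, and several ideas below come from it: the potential, the shape of the bid as a function of rank, and the indifference identity \eqref{eq:indifference}. Our profile $G_a$ is the tangent bid $B_\alpha$ of that paper divided by $a$. We prove the properties we need directly. What is new is the use of convexity in $a$, the normalization of the bid, the loss estimate in Lemma~\ref{lem:loss}, and the derivation of the upper bound from the lower bound.

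The fair floor, its description through competing ranks, and the constant $1.283$ are due to \citet{CsokaPriorFree}. Our upper bound uses the principle that guarantees which exhaust the available welfare must each be tight. This is the idea behind Guaranteed Utility Equilibrium \citep{CsokaPongraczRodivilov2025}.

Robust bidding in this auction was studied by \citet{GorokhBanerjeeIyer2021}, who secure half of a different benchmark, the ideal utility. \citet{LinEtAl2025} raise that fraction to $2-\sqrt2$; they too merge the opponents into one adversary. For constant values, \citet{FikiorisEtAl2026} give a pacing rule that wins $\alpha T-O(\sqrt T)$ rounds. Tracking relative budgets is also standard in full-information poorman bidding games \citep{LazarusEtAl1999,AvniEtAl2018}.

\section{Model, benchmark, and main theorem}\label{sec:model}

\subsection{The auction and its two-player version}

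Players $1,\dots,n$, with $n\ge2$, start with positive virtual budgets, and $\alpha_i$ is the fraction of the total held by player $i$. In each of $T$ rounds, player $i$ privately learns a value drawn from a nonnegative integrable law $D_i$. All values are independent. The players then bid simultaneously, each at most her remaining budget. A highest bidder is selected by an arbitrary tie-breaking rule; she gains her value, and her bid is destroyed. Winners, payments and budgets are public, and leftover money is worthless. We write $U_i^T$ for the total value gained by player $i$. Her opponents may pool their information and randomness, but they do not see her current value or current randomization before bidding.

In the \emph{Bidder--Adversary game}, \Bidder{} has budget $\alpha\in[0,1]$ and value law $D$. Her only opponent, \Adversary{}, has budget $1-\alpha$, wins all ties, and wants to minimize her total utility $U$. The lower and upper values are
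\[
\lowC_T(\alpha,D)=\sup_{\sigma}\inf_{\sigma'}\E[U],
\qquad
\upC_T(\alpha,D)=\inf_{\sigma'}\sup_{\sigma}\E[U],
\]
where $\sigma$ and $\sigma'$ range over behavioral strategies of \Bidder{} and \Adversary{}.

\subsection{Ranks and the fair-floor function}

For $V\sim D$ and $0<u<1$, put $Q(u)=\inf\{x\ge0:\Pr(V\le x)\ge u\}$. This function is nonnegative, nondecreasing and integrable. We define $\phi(\alpha,D)$ by \eqref{eq:floor} for $\alpha\in(0,1]$, and put $\phi(0,D)=0$.

If $\xi$ is uniform on $(0,1)$, then $Q(\xi)\sim D$. A player who observes $V=v$ can privately draw a \emph{rank} $R$ from the conditional law of $\xi$ given $Q(\xi)=v$. Then $(V,R)$ is distributed as $(Q(\xi),\xi)$, so $R$ is uniform and $V=Q(R)$ almost surely, whether or not $D$ has atoms.

For $M\ge0$, write
\[
\tau(M)=\E[(V-M)_+]=\int_0^1(Q(u)-M)_+\,du .
\]
The two error terms of the theorem are
\begin{equation}\label{eq:errors}
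\rho_D(T)=\sum_{m=1}^T\inf_{M\ge0}\Bigl(\tau(M)+\frac{2M}{m}\Bigr),
\qquad
\bar\rho_D(T)=\inf_{M\ge0}\bigl(T\tau(M)+2MH_T\bigr).
\end{equation}
Neither depends on the share, and $0\le\rho_D(T)\le\bar\rho_D(T)$.

\subsection{Pareto price of anarchy}

Call a vector of expected utilities \emph{feasible} if it arises from a measurable, possibly randomized rule that allocates one good as a function of the one-round value profile. A vector $x$ has \emph{Pareto price of anarchy at most $1.283$} if no feasible $z$ satisfies $z_i>1.283\,x_i$ for all $i$.

\citet[Theorem~6.2]{CsokaPriorFree} proves that the vector $(\phi(\alpha_i,D_i))_i$ has this property for all positive shares summing to one and all independent nonnegative integrable values. As in \citet{CsokaAuction}, this static result enters only Corollary~\ref{cor:poa}. The main theorem does not use it.

\subsection{Main theorem}

\begin{theorem}[Fair-floor guarantee]\label{thm:main}
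Let $D$ be nonnegative and integrable, and let $T\ge1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item A player $i$ with $D_i=D$ has a behavioral strategy that gives
\[
\E[U_i^T]\ge T\phi(\alpha_i,D)-\rho_D(T)
\]
against every joint strategy of the others. The fraction of her budget that she bids depends only on $D$, the number of rounds left, her current share, her current value, and private randomization.

\item For every $\alpha\in[0,1]$,
\[
T\phi(\alpha,D)-\rho_D(T)\le\lowC_T(\alpha,D)\le\upC_T(\alpha,D)\le T\phi(\alpha,D)+\bar\rho_D(T).
\]

\item Both $\rho_D(T)$ and $\bar\rho_D(T)$ are $o(T)$. If $V\le M$ almost surely, both are at most $2MH_T$. If $\|V\|_p=\E[V^p]^{1/p}$ is finite for some $p>1$, then
\[
\rho_D(T)\le3p\|V\|_pT^{1/p},
\qquad
\bar\rho_D(T)\le3\|V\|_pT^{1/p}H_T^{1-1/p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:lower} gives (a) and the first inequality of (b), which is trivial for $\alpha=0$. The middle inequality is $\sup\inf\le\inf\sup$, and the last is Proposition~\ref{prop:upper}. Part (c) is checked in Section~\ref{sec:rates}.
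\end{proof}

\begin{remark}[The original constants]\label{rem:constants}
Theorem~\ref{thm:main} contains every assertion of \citet[Theorem~1]{CsokaAuction}. For bounded nonzero $D$, that theorem uses $M=\|Q\|_\infty$, $K=M/\gamma$, and
\[
\gamma=\partial_\alpha\phi(1,D)=\int_0^1Q(u)\log(1/u)\,du\in(0,M].
\]
Its losses are $40MK\sqrt T$ in general and $(2MK+2LK^2)H_T$ in the smooth (``tame'') case, where $L=\sup_\alpha|\partial_\alpha^2\phi|$. Both are at least $2MH_T$, because $K\ge1$ and $H_T\le2\sqrt T$. Its moment exponent $(p+3)/(2p+2)$ exceeds $1/p$ for $p>1$. Its upper bounds, and the zero loss for the zero distribution, follow from (b) and (c).
\end{remark}

\begin{corollary}[Price of anarchy]\label{cor:poa}
Fix the shares and the laws $D_i$. Along a sequence of horizons $T\to\infty$, take $\delta_T$-Bayesian Nash equilibria with $\delta_T=o(T)$, and let $x_i^T=\E[U_i^T]/T$. Then each limit point of $(x^T)$ has Pareto price of anarchy at most $1.283$.
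\end{corollary}

\begin{proof}
Switching to the strategy of Theorem~\ref{thm:main}(a) gains player $i$ at most $\delta_T$, so $x_i^T\ge\phi(\alpha_i,D_i)-o(1)$. A limit point $x$ thus has $x_i\ge\phi(\alpha_i,D_i)$ for all $i$. A feasible vector exceeding $1.283\,x$ in every coordinate would contradict the static result quoted above.
\end{proof}

\section{Reduction to the budget ratio}\label{sec:reduction}

Fix one participant of either game. Suppose that at the start of a round she has budget $B>0$ and her opponents together have $aB$. Her share is $1/(1+a)$, and $a=0$ is allowed. Let her bid be $bB$ with $b<1$, and let the highest opposing bid be $eB$, so that $0\le e\le a$. Only the winner pays, so the next ratio is
\begin{equation}\label{eq:transition}
a'=\frac{a}{1-b}\quad\text{if she wins},
\qquad\qquad
a'=a-e\quad\text{if she loses}.
\end{equation}
She wins if $b>e$ and loses if $b<e$. Conditional on all earlier rounds and on the opponents' current bids, her current rank is uniform.

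These are the only features of the game used in the lower bound. One proof therefore covers the $n$-player auction and both sides of the Bidder--Adversary game.

\section{Proof ingredients}\label{sec:ingredients}

In this section $Q$ is any nonnegative, nondecreasing, integrable function on $(0,1)$ that is not identically zero.

\subsection{The tangent line and the bid profile}

For $a\ge0$ and $0<r\le1$, define
\[
\lambda(a)=\int_0^1Q(u)u^a\log(1/u)\,du,
\qquad
G_a(r)=\int_0^1Q(ru)u^a\,du .
\]
Both $\psi(a)$ and $\lambda(a)$ are positive and finite; for $\lambda$, note that $Q$ is bounded near $0$. The inequality $\exp(x)\ge1+x$ gives $u^{a'}\ge u^a\bigl(1+(a-a')\log(1/u)\bigr)$. Integrating against $Q$, we obtain
\begin{equation}\label{eq:tangent}
\psi(a')\ge\psi(a)+\lambda(a)(a-a')
\qquad\text{for all }a,a'\ge0 .
\end{equation}

\begin{lemma}[Indifference]\label{lem:profile}
The function $G=G_a$ is continuous and nondecreasing on $(0,1]$, with $G(1)=\psi(a)$ and $0\le(1+a)G\le Q$ on $(0,1)$. For every $c\in[0,1]$, reading $cG(c)$ as $0$ at $c=0$,
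\begin{equation}\label{eq:indifference}
cG(c)+\int_c^1\bigl(Q(r)-aG(r)\bigr)\,dr=\psi(a).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q$ is nondecreasing, so is $G$, and $G(r)\le Q(r)\int_0^1u^a\,du=Q(r)/(1+a)$. The substitution $s=ru$ gives
\[
rG(r)=r^{-a}\int_0^rQ(s)s^a\,ds .
\]
Hence $rG(r)$ is absolutely continuous on $[c,1]$ for each $c>0$, with derivative $Q(r)-aG(r)$ almost everywhere. This proves continuity, and \eqref{eq:indifference} for $c>0$. As $G$ is bounded, we may let $c\downarrow0$.
\end{proof}

\subsection{The policy and its one-round inequality}

Suppose $m\ge1$ rounds remain, including the current one, and the ratio is $a$. With rank $r$, the player bids the fraction
\begin{equation}\label{eq:policy}
b=\frac{G_a(r)}{N},
\qquad\text{where}\qquad
N=\psi(a)+(m-1)\lambda(a),
\end{equation}
of her remaining budget. This is a Borel function of $(a,r)$. Put $\theta=\psi(a)/N$. Then $b\le\theta\le1$, so the bid is affordable. For $m\ge2$ we have $\theta<1$, so her budget is positive at the start of every round.

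\begin{lemma}[One round]\label{lem:step}
Let $m\ge2$ and fix any feasible opposing bids. If the player has a uniform rank $R$ and bids according to \eqref{eq:policy}, then
\[
\E\bigl[Q(R)\one_{\{\mathrm{win}\}}+(m-1)\psi(a')\bigr]\ge m\psi(a)-\theta\psi(a).
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi(a)$ and $G=G_a$. Since $(m-1)\lambda(a)=N-\psi$, inequality \eqref{eq:tangent} reduces the claim to $\E[X]\ge\psi-\theta\psi$, where
\[
X=Q(R)\one_{\{\mathrm{win}\}}+(N-\psi)(a-a').
\]
Put $y=Ne$, so that the auction compares $G(r)$ with $y$. By \eqref{eq:transition} and $G(r)\le\psi<N$, at rank $r$ we have
\begin{align*}
X&=Q(r)-aG(r)\,\frac{N-\psi}{N-G(r)}\ge Q(r)-aG(r)&&\text{if she wins},\\
X&=(N-\psi)e=(1-\theta)y&&\text{if she loses}.
\end{align*}
Let $c=\sup\{r\in(0,1]:G(r)\le y\}$, with $\sup\emptyset=0$. At ranks $r>c$ she wins.

At ranks $r<c$, monotonicity and continuity give $G(r)\le G(c)\le y$. If she loses, then $X\ge(1-\theta)G(c)$. If she wins, the bids were tied, so $G(r)=G(c)$ and Lemma~\ref{lem:profile} gives $X\ge Q(r)-aG(r)\ge G(c)$. Thus $X\ge(1-\theta)G(c)$ in both cases. By \eqref{eq:indifference},
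\[
\E[X]\ge(1-\theta)cG(c)+\int_c^1\bigl(Q(r)-aG(r)\bigr)\,dr
=\psi-\theta cG(c)\ge\psi-\theta\psi .\qedhere
\]
\end{proof}

\subsection{The size of the one-round loss}

\begin{lemma}[Uniform loss bound]\label{lem:loss}
For all $m\ge1$, $a\ge0$ and $M\ge0$,
\[
\theta\psi(a)\le\tau(M)+\frac{2M}{m}.
\]
\end{lemma}

\begin{proof}
Put $w(u)=1+(m-1)\log(1/u)$ and $k(u)=\bigl(2\theta-\theta^2w(u)\bigr)_+$. We have $N=\int_0^1Q(u)u^aw(u)\,du$ and $\theta N=\psi(a)$, so
\[
\theta\psi(a)=2\theta\psi(a)-\theta^2N
=\int_0^1Q(u)u^a\bigl(2\theta-\theta^2w(u)\bigr)\,du
\le\int_0^1Q(u)k(u)\,du .
\]
Since $w\ge1$, we have $k\le2\theta-\theta^2\le1$, and therefore $Qk\le(Q-M)_++Mk$. The first term integrates to $\tau(M)$. For the second, $w(u)\ge1+(m-1)(1-u)\ge m(1-u)$ gives
\[
\int_0^1k(u)\,du\le\int_0^\infty(2\theta-\theta^2ms)_+\,ds=\frac2m .\qedhere
\]
\end{proof}

\section{Finite-horizon bounds}\label{sec:bounds}

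\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Consider a participant of either game who starts with a positive budget and ratio $a\ge0$. Suppose her values are $Q(R_t)\sim D$, where the $R_t$ are private independent uniform ranks and $Q$ is nonnegative, nondecreasing and integrable. Let her follow \eqref{eq:policy}, or bid zero if $Q\equiv0$. Then, whatever her opponents do, her expected total utility is at least $T\psi(a)-\rho_D(T)$.
\end{proposition}

\begin{proof}
The case $Q\equiv0$ is trivial. Otherwise let $a_m$ be the ratio when $m$ rounds remain, so that $a_T=a$. Let $Y_m$ be her utility in that round, and put $\varepsilon_m=\inf_{M\ge0}(\tau(M)+2M/m)$. For $m\ge2$, apply Lemmas~\ref{lem:step} and~\ref{lem:loss} conditionally on the past and on the current opposing bids. Taking expectations gives
\[
\E[Y_m]\ge m\,\E[\psi(a_m)]-(m-1)\,\E[\psi(a_{m-1})]-\varepsilon_m .
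\]
For $m=1$ we have $\theta=1$, so Lemma~\ref{lem:loss} gives $\E[Y_1]\ge0\ge\E[\psi(a_1)]-\varepsilon_1$. All terms are finite because $0\le\psi\le\E[V]$. The sum over $m=1,\dots,T$ telescopes to the claim.
\end{proof}

\subsection{The upper bound by exchanging roles}

\begin{proposition}\label{prop:upper}
For all $\alpha\in[0,1]$ and $M\ge0$,
\[
\upC_T(\alpha,D)\le T\phi(\alpha,D)+T\tau(M)+2MH_T .
\]
\end{proposition}

\begin{proof}
If $\alpha=0$, \Bidder{} never wins. If $\alpha=1$, she gets at most $T\E[V]=T\phi(1,D)$ in expectation. Otherwise let $a=(1-\alpha)/\alpha>0$ be her initial ratio, and put
\[
q=\min\{Q,M\},
\qquad
I=\int_0^1q(s)s^a\,ds\le\phi(\alpha,D).
\]
In round $t$, \Adversary{} privately draws a fresh uniform rank $R_t'$, sets $S_t=(R_t')^{1/a}$, and assigns himself the fictitious value $q(S_t)\le M$. He plays the strategy of Proposition~\ref{prop:lower} for the nondecreasing function $u\mapsto q(u^{1/a})$. His own initial ratio is $1/a$, and the substitution $u=s^a$ shows that his fair floor is
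\[
\int_0^1q(u^{1/a})\,u^{1/a}\,du=aI .
\]
By \eqref{eq:errors}, his loss is at most $2MH_T$. Hence, against every strategy of \Bidder{},
\begin{equation}\label{eq:adversary}
\E\sum_{t=1}^Tq(S_t)\one_{\{\text{he wins round }t\}}\ge TaI-2MH_T .
\end{equation}

Write \Bidder{}'s value as $V_t=Q(R_t)$, with $R_t$ uniform and independent of $S_t$. Only one side wins round $t$, so
\[
V_t\one_{\{\text{she wins round }t\}}+q(S_t)\one_{\{\text{he wins round }t\}}
\le q\bigl(\max\{R_t,S_t\}\bigr)+(V_t-M)_+ .
\]
The maximum has distribution function $s\cdot s^a=s^{a+1}$, so the right side has mean $(a+1)I+\tau(M)$. Summing over $t$ and subtracting \eqref{eq:adversary} gives $\E[U]\le TI+T\tau(M)+2MH_T$.
\end{proof}

\section{Integrable, bounded, and finite-moment rates}\label{sec:rates}

It remains to choose $M$ in \eqref{eq:errors}. The policy \eqref{eq:policy} is the same in all three cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
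Integrability gives $\tau(M)\to0$ as $M\to\infty$. Taking $M=\sqrt T$ shows that $\rho_D(T)\le\bar\rho_D(T)=o(T)$. If $V\le M$ almost surely, then $\tau(M)=0$ and $\bar\rho_D(T)\le2MH_T$. In particular, both errors vanish when $V=0$ almost surely.

Now let $0<\|V\|_p<\infty$. For $M>0$ and $v\ge0$ we have $(v-M)_+\le v^pM^{1-p}$. So for any $x>0$, the choice $M=\|V\|_px^{1/p}$ gives
\[
\tau(M)+\frac{2M}{x}\le3\|V\|_p\,x^{1/p-1}.
\]
For $\rho_D$, take $x=m$ and use $\sum_{m=1}^Tm^{1/p-1}\le pT^{1/p}$. For $\bar\rho_D$, take $x=T/H_T$ and multiply by $T$.
\end{proof}

\begin{remark}[The exponent $1/p$ is optimal]\label{rem:sharp}
If a player has budget $B$ and a single opponent has $2TB$, he can bid $2B$ in every round and leave her nothing. Any loss bound valid for all shares is therefore at least $T\psi(2T)$. For $p'>p$, the law with $Q(u)=(1-u)^{-1/p'}$ has a finite $p$-th moment. On $u\ge1-1/(4T)$ we have $u^{2T}\ge1/2$ and $Q(u)\ge T^{1/p'}$, so $T\psi(2T)\ge T^{1/p'}/8$. Thus no exponent below $1/p$ works for all such laws.
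\end{remark}

\section{Further questions}

\begin{enumerate}[label=\textbf{Q\arabic*.},leftmargin=2.5em]
\item \textbf{Necessity of the logarithm.} For which bounded laws is the loss of order $\log T$, and for which does it stay bounded?

\item \textbf{Fixed shares.} The example in Remark~\ref{rem:sharp} uses a share of order $1/T$. How small can the loss be for a heavy-tailed law when the share is fixed?
\end{enumerate}

\section{Conclusion}

The fair floor is convex in the ratio of the opposing budget to one's own. Its tangent line and one indifference identity show that the bid \eqref{eq:policy} loses at most $\tau(M)+2M/m$ when $m$ rounds remain. Summing these losses gives the guarantee, and giving the same bid to the opponent gives the upper bound. This recovers the main theorem of \citet{CsokaAuction} in full, with a logarithmic loss for every bounded distribution.

\end{document}
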